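# Noncrossing Triangulations Beyond the Rectangle: Root Polytopes, PK Polytopes and Flag Associahedra for All Graded Posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Early proved that the noncrossing collections of $k$-element subsets give a flag unimodular triangulation of the generalized root polytope $\mathcal R^{(k)}_{n-k}$, and that the generalized roots are the facet normals of the Planar Kinematics (PK) polytope. Both statements concern the product of two chains $[k]\times[n-k]$. We extend them to all graded posets.

The main step is a noncrossing rule for the order ideals of any finite poset divided into layers. We prove that it always defines a regular flag unimodular triangulation. For a rectangle divided into rows, this recovers Early's theorem. For a graded poset divided into ranks, it shows that the $P$-Eulerian polynomial is the $h$-polynomial of a flag simplicial polytope, and that its $\gamma$-vector is the $f$-vector of a flag complex.

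A root polytope also depends on a choice of frozen ideals. For planar posets, every choice admits a flag triangulation centered at the origin. For products of three chains, the direct analog of Early's choice does not in general.

## 1. Introduction

A planar cubic Feynman diagram is a maximal set of poles, any two of which are compatible. Thus the complex of poles is *flag*: compatibility can be tested in pairs. Cachazo, Early, Guevara and Mizera [CEGM] generalized the resulting amplitudes from $\mathbb{CP}^1$ to $\mathbb{CP}^{k-1}$, where the poles are much more complicated. Cachazo and Early [CE] then singled out the PK point of kinematic space and attached two polytopes to it.

Early [Ear] showed that a flag complex reappears at this point. The amplitude there is the volume of a generalized root polytope, which is triangulated by pairwise noncrossing collections of $k$-element subsets. These subsets are the order ideals of a rectangle. We show that a rule of the same kind exists for every graded poset.

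### 1.1. Background and Summary of Results

Let $P$ be a finite nonempty poset, and let $\hat P$ be $P$ with a minimum $\hat0$ and a maximum $\hat1$ adjoined. An *edge* is a cover relation $p\lessdot q$ of $\hat P$. An *ideal* is a down-closed subset of $\hat P$ that contains $\hat0$ and omits $\hat1$. The *cut* $\delta I$ of an ideal $I$ is the set of edges $p\lessdot q$ with $p\in I$ and $q\notin I$.

**Definition 1.1.** A *frame* of $P$ is a set $\mathcal F$ of ideals whose cuts partition the edges. Its members are called *frozen*.

A maximal chain of $\hat P$ meets every cut exactly once, so a poset with a frame is graded. Conversely, every graded poset has the *rank frame*, which consists of the ideals $\{p:\operatorname{rank}p<i\}$. A product of chains also has the *coordinate frame*, which consists of $\{\hat0\}$, $\hat P\setminus\{\hat1\}$ and the ideals defined by an upper bound on one coordinate.

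Given a frame, put
$$\mathcal H=\Big\{\beta\in\mathbb R^{\hat P}:\ \sum_{p\in\hat P}\beta_p=0,\ \ \sum_{p\in F}\beta_p=0\ \text{ for all }F\in\mathcal F\Big\}.$$
The *generalized root* of an ideal $I$ is the linear function $\gamma_I(\beta)=\sum_{p\in I}\beta_p$ on $\mathcal H$. The *root polytope* and the *PK polytope* are
$$\mathcal R=\operatorname{conv}\{\gamma_I: I\text{ an ideal}\},\qquad 
\Pi=\operatorname{Newt}\Big(\frac{z_{\hat1}}{z_{\hat0}}\prod_{F\in\mathcal F}\ \sum_{(p\lessdot q)\in\delta F}\frac{z_p}{z_q}\Big).$$
For $[k]\times[n-k]$ with its coordinate frame, these are the polytopes $\mathcal R^{(k)}_{n-k}$ and $\Pi^{(k)}_{n-k}$ of [Ear]; see Section 4.

The first result extends [Ear, Theorem 1.1] to every frame, and from facets to all faces.

**Theorem 1.2.** *For every frame,*
$$\Pi=\{\beta\in\mathcal H:\ \gamma_I(\beta)+1\ge0\ \text{ for all nonfrozen }I\},$$
*and these inequalities define distinct facets. The proper faces of the polar polytope $\mathcal R$ are the isomorphic images of those faces of the order polytope of $P$ that have no frozen vertex.*

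Our main result extends [Ear, Theorem 1.2]. Definition 1.7 below says when two ideals *cross* with respect to a division of $\hat P$ into layers. A frame is *adapted* to the layers if its members cross no ideal. In that case, let $\mathbf{NC}$ be the complex of pairwise noncrossing collections of nonfrozen ideals. Write $W_P(t)$ for the $P$-Eulerian polynomial, which counts the linear extensions of a natural labeling of $P$ by descents.

**Theorem 1.3.** *For every adapted frame, the simplices*
$$[\mathcal J]=\operatorname{conv}\big(\{0\}\cup\{\gamma_I:I\in\mathcal J\}\big),\qquad \mathcal J\in\mathbf{NC},$$
*define a regular flag unimodular triangulation of $\mathcal R$. The complex $\mathbf{NC}$ is the boundary of a simplicial polytope and has $h$-polynomial $W_P(t)$. In particular, the normalized volume of $\mathcal R$ is the number of linear extensions of $P$. Moreover:*

1. *The rank frame of every graded poset is adapted to its ranks.*
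2. *The coordinate frame of $[k]\times[n-k]$ is adapted to its rows, and then $\mathbf{NC}$ is the complex $\mathbf{NC}_{k,n}$ of [Ear].*

**Corollary 1.4.** *For every graded poset $P$, the polynomial $W_P(t)$ is the $h$-polynomial of a flag simplicial polytope, whose boundary arises from that of a cross-polytope by edge subdivisions. If*
$$W_P(t)=\sum_i g_i\,t^i(1+t)^{d-2i},\qquad d=\deg W_P,$$
*then some flag complex has exactly $g_i$ faces with $i$ vertices, for every $i$.*

The strongest statement one could ask for would allow every frame. Call a triangulation of $\mathcal R$ *central* if its vertices are the origin and the nonfrozen roots, and every maximal simplex contains the origin. Call $P$ *planar* if the Hasse diagram of $\hat P$ has an upward drawing without crossings.

**Theorem 1.5.**

1. *If $P$ is planar, then for every frame, $\mathcal R$ has a central regular flag unimodular triangulation.*
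2. *If $P=[a]\times[b]\times[c]$ with $a\ge2$ and $b,c\ge3$, then for the coordinate frame, $\mathcal R$ has no central flag triangulation.*

Thus the hypothesis on the frame in Theorem 1.3 cannot be dropped, even if the noncrossing rule is changed.

**Earlier work.** For rectangles, the noncrossing triangulation of the order polytope is due to Petersen–Pylyavskyy–Speyer [PPS] and Santos–Stump–Welker [SSW]. McConville [McC] treated other grid shapes and used edge subdivisions to realize the resulting complexes. For acyclic graphs with two incoming and two outgoing edges at each inner vertex, flag spheres come from the flow triangulations of Danilov–Karzanov–Koshevoy [DKK]; see [vB+]. Early and Lam [EL] develop the rectangular case in a different direction, through positive tropical geometry.

For an arbitrary graded poset, Reiner and Welker [RW] constructed a simplicial polytope with $h$-polynomial $W_P$. Their *equatorial sphere* is flag when $P$ has width at most two, but not in general. Brändén [Brä] proved $g_i\ge0$ by a combinatorial argument. Braun and Cornejo [BC] constructed equatorial spheres for Gorenstein flow polytopes. To our knowledge, no flag sphere with $h$-polynomial $W_P$ was known for general graded $P$.

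A frame spans a special simplex in the sense of Athanasiadis [Ath]. Section 2 and Theorem 1.2 make explicit, for order polytopes, the projection and duality arguments of [RW, Ath, BN]. The main new ingredients are the noncrossing rule, the proof that it gives a triangulation, and the obstruction in Theorem 1.5(2).

### 1.2. Structure of the rest of the paper

- Section 2 passes from order polytopes to root polytopes.
- Section 3 constructs the noncrossing triangulation for any layered poset, graded or not.
- Section 4 recovers Early's setting and treats planar posets.
- Section 5 proves Corollary 1.4.
- Section 6 determines the faces of the PK polytope.
- Section 7 gives the obstruction for three chains.

### 1.3. Notation and Key Definitions

Let $V=\mathbb R^{\hat P}/\mathbb R(1,\dots,1)$, with its quotient lattice, and let $\chi_I\in V$ be the class of the indicator function of $I$. For $x\in V$ and an edge $e=(p\lessdot q)$, write
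$$x(e)=x_p-x_q,\qquad \deg x=x_{\hat0}-x_{\hat1}.$$
Thus $\chi_I(e)$ is $1$ on $\delta I$ and $0$ elsewhere. For an ideal $F$, put
$$m_F(x)=\min_{e\in\delta F}x(e).$$

The *order cone* and the *order polytope* are
$$C=\{x\in V:x(e)\ge0\text{ for all }e\},\qquad \mathcal O=\{x\in C:\deg x=1\}.$$
By Stanley's theory [Sta], the vertices of $\mathcal O$ are the $\chi_I$ and its $h^*$-polynomial is $W_P$. So every unimodular triangulation of $\mathcal O$ has $h$-polynomial $W_P$.

A simplicial fan with convex support is

- *unimodular* if the primitive generators of each cone extend to a lattice basis;
- *flag* if any set of rays that pairwise span cones spans a cone;
- *regular* if its maximal cones are the domains of linearity of a convex function.

The *expansion* of a point is its unique expression as a positive combination of the generators of one cone. A *cone point* is a ray contained in every maximal cone. We identify a triangulation of $\mathcal O$ with the fan over it.

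**Definition 1.6.** A *layering* is a partition $\hat P=L_0\sqcup\dots\sqcup L_r$, with $\hat0\in L_0$ and $\hat1\in L_r$, such that each edge either lies in one layer or goes up from some $L_{i-1}$ to $L_i$. The *traces* of an ideal $I$ are the sets $I_i=I\cap L_i$.

**Definition 1.7.** Two ideals $I,J$ *cross* if one of the following holds.

- **(C1)** For some $i$, neither of $I_i,J_i$ contains the other.
- **(C2)** After possibly interchanging $I$ and $J$, there are $a<b$ with
$$I_a\subsetneq J_a,\qquad I_b\subsetneq J_b,\qquad I_i=J_i\ \ (a<i<b),$$
and no element of $J_b\setminus I_b$ covers an element of $J_a\setminus I_a$.

The last requirement is automatic when $b>a+1$. With a single layer, noncrossing means nested, and one obtains Stanley's triangulation of $\mathcal O$.

### 1.4. Motivation

The equatorial sphere of [RW] consists of the chains of ideals whose cuts together miss at least one edge of each rank cut. This condition cannot be tested in pairs.

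**Example 1.8.** Let $P$ consist of three disjoint chains $p_i\lessdot q_i$, and omit $\hat0$ from the notation. Consider
$$\{p_1\}\subset\{p_1,q_1,p_2\}\subset\{p_1,q_1,p_2,q_2,p_3\}.$$
Each ideal cuts a different one of the three middle edges. So these ideals form an empty triangle in the equatorial sphere.

With respect to ranks, the first two ideals cross, because $q_1$ does not cover $p_2$. Our rule replaces them by the pair $\{p_1,p_2\}$, $\{p_1,q_1\}$, which has the same sum. In general we keep ideals nested within each layer, and change how their traces are matched from one layer to the next.

## 2. Root Polytopes and the Equator

Fix a frame $\mathcal F$. Choosing one edge from each frozen cut gives integral linear functions dual to the $\chi_F$, so the $\chi_F$ extend to a lattice basis of $V$. We have
$$\mathcal H^*=V/\operatorname{span}\{\chi_F:F\in\mathcal F\}.$$
The projection $x\mapsto[x]$ sends $\chi_I$ to $\gamma_I$ and $\mathcal O$ onto $\mathcal R$. Define
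$$\bar x=x-\sum_{F\in\mathcal F}m_F(x)\chi_F,\qquad 
X=\{x\in\mathcal O:\ m_F(x)=0\text{ for all }F\in\mathcal F\}.$$
We call $X$ the *equator*.

**Lemma 2.1.** *The point $\bar x$ lies in $C$ and depends only on $[x]$, and*
$$\mathcal R=\{[x]:\deg\bar x\le1\}.$$
*The origin is interior to $\mathcal R$, and $X$ projects bijectively onto $\partial\mathcal R$. The set $X$ is the union of the faces of $\mathcal O$ that have no frozen vertex.*

*Proof.* Adding $t\chi_F$ to $x$ adds $t$ to $x(e)$ for $e\in\delta F$ and changes no other $x(e)$. Since the frozen cuts partition the edges, $\bar x$ is the unique representative of $[x]$ on which all $m_F$ vanish, and it lies in $C$.

If $x\in\mathcal O$, then $\deg\bar x\le1$. Conversely, if $\deg\bar x\le1$, then $\bar x+(1-\deg\bar x)\chi_F\in\mathcal O$ for any frozen $F$. The function $[x]\mapsto\deg\bar x$ is continuous, positively homogeneous, and positive away from the origin. So the origin is interior, and $\partial\mathcal R$ is the set where $\deg\bar x=1$.

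Finally, the smallest face of $\mathcal O$ containing $x$ has $\chi_F$ as a vertex exactly when $x(e)=0$ implies $\chi_F(e)=0$. This says that $m_F(x)>0$. ∎

**Lemma 2.2.** *Let $\Delta$ be a regular flag unimodular triangulation of $\mathcal O$ in which every frozen vertex is a cone point. Let $\Delta'$ be its restriction to the nonfrozen vertices. Then the simplices $[\mathcal J]$, $\mathcal J\in\Delta'$, define a central regular flag unimodular triangulation of $\mathcal R$. The complex $\Delta'$ is the boundary of a simplicial polytope and has $h$-polynomial $W_P$.*

*Proof.* Since $\chi_F$ is a cone point, adding $t\chi_F$ with $t\ge0$ to a point of $C$ only adds $t$ to the coefficient of $\chi_F$ in its expansion. The coefficient of $\chi_F$ in $x$ is therefore the largest $t$ with $x-t\chi_F\in C$, namely $m_F(x)$. Hence $\Delta'$ triangulates $X$, and Lemma 2.1 gives a central triangulation of $\mathcal R$.

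It is flag because $\Delta'$ is an induced subcomplex of $\Delta$. It is unimodular because each maximal simplex of $\Delta$ is a lattice basis containing all the $\chi_F$.

Let $\phi$ be a homogeneous convex function on $C$ that induces $\Delta$. After subtracting a linear function, we may assume that $\phi(\chi_F)=0$ for all frozen $F$. Then $\phi(x)=\phi(\bar x)$. So $\phi$ descends to a convex function on $\mathcal H^*$ whose domains of linearity are the projected maximal cones. This proves regularity, and shows that the projected fan is the normal fan of a simple polytope. Removing cone points does not change the $h$-polynomial. ∎

## 3. Triangulation

In this section $P$ is any finite poset with a layering. The *layer ideals* are $F_i=L_0\cup\dots\cup L_{i-1}$ for $1\le i\le r$.

**Theorem 3.1.** *The pairwise noncrossing collections of ideals form a regular flag unimodular triangulation of $\mathcal O$. Every layer ideal is a cone point.*

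We first work modulo the layer ideals. There we build a fan by edge subdivisions and identify its cones. We then lift it to $C$. The matching of traces that drives the construction is a version of the usual bracketing rule for tableaux; compare [PPS, SSW].

### 3.1. Letters and words

For $T\subseteq L_b$ with $b\ge1$, let $\partial T$ be the set of elements of $L_{b-1}$ covered by some element of $T$. Following saturated chains down to $\hat0$ and up to $\hat1$ gives two facts.

- **(i)** If $T$ is nonempty and down-closed in $L_b$, then $\partial T\neq\emptyset$.
- **(ii)** If $S$ is down-closed in $L_{b-1}$ and contains $\partial L_b$, then $S=L_{b-1}$.

A *letter* is a nonempty proper down-closed subset of a layer. A *word* is a nonempty sequence $(S_a,\dots,S_b)$ of letters in consecutive layers with $\partial S_i\subseteq S_{i-1}$ for $a<i\le b$.

A word defines an ideal, whose traces are full below layer $a$ and empty above layer $b$. By (i) and (ii), every ideal other than a layer ideal arises from exactly one word. We identify words with these ideals.

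In (C2), the condition on covers is equivalent to
$$\partial J_b\subseteq I_{b-1}.\tag{3.1}$$
Indeed, both conditions hold automatically if $b>a+1$. If $b=a+1$, the equivalence follows from $\partial I_b\subseteq I_a$ and $\partial J_b\subseteq J_a$.

**Lemma 3.2.** *If $I,J,a,b$ are as in (C2), then $I_{b-1}$ and $J_b$ are letters. In particular, layer ideals cross nothing.*

*Proof.* The set $J_b$ is nonempty, so $I_{b-1}$ is nonempty by (i) and (3.1). Since $I_a\ne L_a$, repeated use of (ii) gives $I_{b-1}\neq L_{b-1}$. Then $J_b\neq L_b$ by (ii) and (3.1). All traces of a layer ideal are full or empty, so it can take part in neither (C1) nor (C2). ∎

Put
$$U=V/\operatorname{span}(\chi_{F_1},\dots,\chi_{F_r})=\bigoplus_{i=0}^r\mathbb R^{L_i}/\mathbb R(1,\dots,1),$$
with projection $\pi:V\to U$. Let $K\subseteq U$ be the cone of functions that are weakly decreasing on each layer. For a word $I$, put $v_I=\pi(\chi_I)$. This is the sum of the vectors of the letters of $I$.

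Let $\Sigma_0$ be the fan whose cones are spanned by sets of letters that form a chain in each layer. It is the part of a product of braid fans that lies in $K$. It has support $K$, and it is flag and unimodular. It is regular, with convex function $\sum_i\sum_{p,q\in L_i}|x_p-x_q|$.

### 3.2. A sequence of edge subdivisions

Suppose generators $v,w$ span a cone of a unimodular fan. The *edge subdivision* at $\{v,w\}$ is the stellar subdivision with new generator $v+w$. It preserves the support, unimodularity, regularity and flagness. It changes expansions by the following rule:

> Subtract the smaller of the coefficients of $v$ and $w$ from both, and make it the coefficient of $v+w$.

If $v,w$ do not span a cone, we leave the fan unchanged. The rule still holds, since one of the two coefficients is then always zero.

For each layer, fix a linear order $<$ on its down-closed subsets that extends inclusion. Order ideals by comparing their traces in the highest layer where they differ.

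A *move* is a pair $(A,T)$, where $T$ is a letter in some $L_b$, $A$ is a word ending in $L_{b-1}$, and $\partial T\subseteq A_{b-1}$. It *forms* the word $AT$, for which $v_{AT}=v_A+v_T$. Each word with at least two letters is formed by exactly one move. List the moves

1. by increasing $b$;
2. for fixed $b$, by decreasing $T$;
3. for fixed $T$, by increasing $A$.

Starting from $\Sigma_0$, subdivide at $\{v_A,v_T\}$ for each move in turn. The result is a regular unimodular fan $\Sigma$ with support $K$, whose generators are labeled by words.

**Proposition 3.3.** *A set of words spans a cone of $\Sigma$ if and only if it is pairwise noncrossing.*

*Proof.* Regard letters as formed from the start. After any number of moves, break each word into *pieces*: its longest initial subword that has been formed so far, followed by its remaining letters one at a time.

Consider the moment just after a move $(A,T)$ with $T\subseteq L_b$. From the order of the moves we read off
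$$\begin{aligned}
A\text{ is a piece of }I&\iff I\cap F_b=A\ \text{ and }\ I_b<T,\\
T\text{ is a piece of }J&\iff J_b=T\ \text{ and }\ J\cap F_b>A.
\end{aligned}\tag{3.2}$$
The first line includes the case $I_b=\emptyset$. The second includes the case where $J$ begins with $T$, since then $J\cap F_b=F_b>A$. No single word satisfies both lines.

Suppose that $I$ and $J$ have comparable traces in every layer. If both lines of (3.2) hold, then $I_b\subsetneq J_b$, and $I_a\subsetneq J_a$ in the highest layer $a<b$ where the traces differ. Condition (3.1) holds because $(A,T)$ is a move. So (C2) holds. Conversely, if (C2) holds, then $(I\cap F_b,J_b)$ is a move by Lemma 3.2, and both lines of (3.2) hold for it. We have shown:

> $(*)$ Two words with comparable traces cross exactly when, just after some move $(A,T)$, one has the piece $A$ and the other has the piece $T$.

Now assign weights $t_I\ge0$ to the words. Define weights $t^{(s)}$ by breaking every word $I$ into its pieces after $s$ moves, giving each piece the weight $t_I$, and summing over $I$. If the $s$th move is $(A,T)$, then $t^{(s-1)}$ is obtained from $t^{(s)}$ by splitting $AT$ into $A$ and $T$. Hence $t^{(s)}$ arises from $t^{(s-1)}$ by the subdivision rule exactly when
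$$\min\big(t^{(s)}_A,\,t^{(s)}_T\big)=0.\tag{3.3}$$

It follows that $t$ is an expansion in $\Sigma$ if and only if $t^{(0)}$ is an expansion in $\Sigma_0$ and (3.3) holds for every move. For sufficiency, perform the moves in order. For necessity, undo them one at a time; the intermediate expansions are then the $t^{(s)}$.

The condition on $t^{(0)}$ says that no two words in the support of $t$ satisfy (C1). Given this, $(*)$ shows that the conditions (3.3) say that no two satisfy (C2). ∎

In particular, $\Sigma$ does not depend on the chosen linear orders.

### 3.3. Lifting to the order polytope

The next lemma shows that the pairwise rule enforces the global condition from Section 1.4.

**Lemma 3.4.** *Let $\mathcal J$ be a pairwise noncrossing set of words, and let $1\le b\le r$. Some edge of $\delta F_b$ lies in no cut $\delta J$ with $J\in\mathcal J$.*

*Proof.* In each layer, the traces of the members of $\mathcal J$ form a chain. Let $S$ be the largest set in
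$$\{\emptyset\}\cup\{I_{b-1}: I\in\mathcal J,\ I_b=\emptyset\}.$$
Since $F_b\notin\mathcal J$, we have $S\ne L_{b-1}$. So $\partial L_b\not\subseteq S$ by (ii). Let $T$ be the smallest set in $\{L_b\}\cup\{J_b:J\in\mathcal J\}$ with $\partial T\not\subseteq S$. Choose an edge $p\lessdot q$ with $q\in T$ and $p\in L_{b-1}\setminus S$.

Suppose this edge lies in $\delta J$ for some $J\in\mathcal J$. As $p\in J$, we have $J_{b-1}\supsetneq S$, so $J_b\ne\emptyset$ by the choice of $S$. As $q\notin J$, we have $J_b\subsetneq T$, so $\partial J_b\subseteq S$ by the choice of $T$.

By (i), $S$ is nonempty. Hence $S=I_{b-1}$ for some $I\in\mathcal J$ with $I_b=\emptyset$. Then $I$ and $J$ satisfy (C2) with $a=b-1$, a contradiction. ∎

*Proof of Theorem 3.1.* Every edge lies inside a layer or in exactly one $\delta F_b$. So $x\in C$ if and only if $\pi(x)\in K$ and $m_{F_b}(x)\ge0$ for all $b$.

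Let $x\in C$. By Proposition 3.3, there is a unique expression $\pi(x)=\sum_{I\in\mathcal J}t_Iv_I$ with $t_I>0$ and $\mathcal J$ a noncrossing set of words. Thus
$$x=\sum_{I\in\mathcal J}t_I\chi_I+\sum_{b=1}^r c_b\,\chi_{F_b}$$
for unique real numbers $c_b$. Lemma 3.4 gives $c_b=m_{F_b}(x)\ge0$. By Lemma 3.2, it follows that every point of $C$ is a positive combination of a noncrossing collection of ideals in exactly one way.

These collections therefore form a triangulation, which is flag by definition. Its maximal cones are the sets $C\cap\pi^{-1}(\sigma)$ for maximal cones $\sigma$ of $\Sigma$, and each contains all the $\chi_{F_b}$. It is unimodular because $\Sigma$ is unimodular and the $\chi_{F_b}$ form a lattice basis of $\ker\pi$. If a convex function $\phi$ induces $\Sigma$, then $\phi\circ\pi$ induces this triangulation, so it is regular. ∎

*Proof of Theorem 1.3.* For an adapted frame, every frozen vertex is a cone point of the triangulation in Theorem 3.1. Apply Lemma 2.2. When the layers are the ranks of a graded poset, the layer ideals form the rank frame, which gives (1). Part (2) is Proposition 4.1 below. ∎

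## 4. Rectangles and Planar Posets

Order $[k]\times[n-k]$ by $(s,c)\le(s',c')$ when $s\ge s'$ and $c\le c'$. Identify a subset $J=\{j_1<\dots<j_k\}$ of $[n]$ with the ideal
$$\{\hat0\}\cup\{(s,c):c\le j_s-s\}.$$
Take as layers $\{\hat0\}$, the rows $k,k-1,\dots,1$, and $\{\hat1\}$.

**Proposition 4.1.** *The coordinate frame consists of the $n$ cyclic intervals and is adapted to this layering. We have $\mathbf{NC}=\mathbf{NC}_{k,n}$, and a lattice isomorphism identifies $\mathcal R$ and $\Pi$ with $\mathcal R^{(k)}_{n-k}$ and $\Pi^{(k)}_{n-k}$.*

*Proof.* The layer ideals are the sets $[1,s]\cup[n-k+s+1,n]$ for $0\le s\le k$. The other frozen ideals are the intervals $[c+1,c+k]$ for $1\le c<n-k$.

Rows are chains, so (C1) never holds. By (3.1), condition (C2) says that for some $s<s'$,
$$i_s<j_s<i_{s'}<j_{s'}\qquad\text{and}\qquad i_u=j_u\ \ (s<u<s').$$
This is the crossing condition of [Ear, SSW]. It implies $i_s<j_s<i_{s+1}$ and $j_{s'-1}<i_{s'}<j_{s'}$, so neither set is an interval. Together with Lemma 3.2, this shows that the frame is adapted.

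Early's space $\mathcal H_{k,n}$ consists of the $(k-1)\times(n-k)$ matrices $\alpha$ with zero row sums. Put $\alpha_{0,c}=\alpha_{k,c}=0$ and
$$\beta_{s,c}=\alpha_{s-1,c}-\alpha_{s,c},\qquad \beta_{\hat0}=\beta_{\hat1}=0.$$
This is a lattice isomorphism onto $\mathcal H$, the space of $k\times(n-k)$ matrices with zero row and column sums. It gives
$$\gamma_J(\beta)=\sum_{s=1}^{k-1}\ \sum_{c=j_s-s+1}^{j_{s+1}-s-1}\alpha_{s,c},$$
which is Early's generalized root.

The polytope $\Pi^{(k)}_{n-k}$ is defined in [Ear] as the Newton polytope of $\prod_sP_s\prod_cQ_c/\prod_{s,c}x_{s,c}$. Our isomorphism is the substitution $x_{s,c}=z_{s+1,c}/z_{s,c}$, under which
$$P_s=\sum_c\frac{z_{s+1,c}}{z_{s,c}},\qquad Q_c=\frac{z_{k,c+1}}{z_{1,c}}\sum_s\frac{z_{s,c}}{z_{s,c+1}}.$$
The sums are our factors for the cuts between rows and between columns. The remaining monomial is $z_{1,n-k}/z_{k,1}$, both in Early's product and in ours. ∎

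*Proof of Theorem 1.5(1).* Let $G$ be the planar dual of the Hasse diagram of $\hat P$, directed from left to right, with the outer region split into a source and a sink. This graph is acyclic. The map $x\mapsto(x(e))_e$ identifies $C$, with its lattice, with the cone of nonnegative flows on $G$. Ideals correspond to *routes*, that is, paths from source to sink [MMS]. A frame partitions the edges of $G$ into frozen routes.

For a set $Z$ of edges joining inner vertices, let $G_Z$ be obtained by cutting each edge of $Z$ in half, creating a new sink and a new source. We prove the following by downward induction on $Z$: the flow cone of $G_Z$ supports a regular flag unimodular fan whose generators are routes, and in which the segments of the frozen routes are cone points.

Suppose first that all edges between inner vertices are cut. The flow cone is then a product of rays and of cones
$$\Big\{(y,y')\in\mathbb R^m_{\ge0}\times\mathbb R^m_{\ge0}:\ \sum y_i=\sum y'_i\Big\},\qquad m\ge2.$$
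Here $y_i$ and $y_i'$ are the flows on the incoming and outgoing edges of the $i$th frozen route through a given vertex. This is the order cone of two disjoint chains with $m-1$ elements each, and the frozen segments form its rank frame. Apply Theorem 3.1 to each factor and take the product.

Now rejoin an edge $e\in Z$. Let $h$ be the flow on its first half minus the flow on its second half. By acyclicity, no route uses both halves. So $h$ takes values in $\{0,\pm1\}$ on routes, and if $h(v)=1$ and $h(w)=-1$, then $v+w$ is a route of $G_{Z\setminus\{e\}}$.

Let $v_0,w_0$ be the two frozen segments that meet at $e$. Subdivide at $\{v_0,w_0\}$ first. Since both were cone points, $v_0+w_0$ is a cone point. Then subdivide at all remaining pairs $\{v,w\}$ with $h(v)=1$ and $h(w)=-1$. Every new generator has $h=0$, and cone points with $h=0$ remain cone points.

At the end, no cone has generators of both signs. Hence the subfan induced on the generators with $h=0$ covers the whole section $h=0$, which is the flow cone of $G_{Z\setminus\{e\}}$. This subfan is regular, flag and unimodular. That completes the induction. Take $Z=\emptyset$ and apply Lemma 2.2. ∎

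## 5. Flag Associahedra for Graded Posets

We use two published results.

- The Coxeter complex of a symmetric group is obtained from the boundary of a cross-polytope by edge subdivisions. This is the permutohedral case of Volodin's theorem on flag nestohedra [Vol].
- If a complex is obtained from the boundary of a cross-polytope by edge subdivisions, then its $\gamma$-vector is the $f$-vector of a flag complex [AV].

*Proof of Corollary 1.4.* Use the ranks as layers. They are antichains, so $K=U=\mathcal H^*$, and $\Sigma_0$ is the normal fan of a product of permutohedra, one for each rank. Its complex is a join of Coxeter complexes.

A join of boundaries of cross-polytopes is again such a boundary, and an edge subdivision of a factor is an edge subdivision of the join. So the complex of $\Sigma_0$ arises from a cross-polytope by edge subdivisions. By Proposition 3.3, so does $\mathbf{NC}$. By Theorem 1.3, it is flag and polytopal, with $h$-polynomial $W_P$. Its $\gamma$-vector is therefore $(g_i)$, and [AV] applies. ∎

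The dual simple polytope is a product of permutohedra with codimension-two faces shaved off, in the order given in Section 3.2. By Frohmader's theorem [Fro], Corollary 1.4 also shows that $(g_i)$ is the $f$-vector of a balanced complex, so it satisfies the Frankl–Füredi–Kalai inequalities.

**Example 5.1.** Let $\hat P$ be the Boolean lattice on three elements. The complex of $\Sigma_0$ is the join of two hexagons and has $36$ facets. There are three moves, each joining a coatom to the set of two atoms below it. Each move splits four facets. So $\mathbf{NC}$ is a flag $3$-sphere with $15$ vertices and $48$ facets, and
$$W_P(t)=1+11t+24t^2+11t^3+t^4=(1+t)^4+7t(1+t)^2+4t^2.$$

## 6. Facet Classification for PK Polytopes

*Proof of Theorem 1.2.* The Newton polytope of a product is the Minkowski sum of the Newton polytopes of the factors. So for $x\in V$,
$$\min_{\beta\in\Pi}\langle x,\beta\rangle=\sum_{F\in\mathcal F}m_F(x)-\deg x=-\deg\bar x.$$
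Taking $x=\pm\chi_F$ shows that $\Pi\subseteq\mathcal H$. The right side is never positive, so $0\in\Pi$. By Lemma 2.1,
$$\mathcal R=\{w\in\mathcal H^*:w\ge-1\text{ on }\Pi\}.$$
Taking polars gives the stated inequalities for $\Pi$.

Let $\Phi$ be a nonempty face of $\mathcal O$ with no frozen vertex, and let $E_\Phi$ be the set of edges $e$ such that $x(e)=0$ on $\Phi$. By Lemma 2.1, applied to a relative interior point, $E_\Phi$ meets every frozen cut. Averaging the corresponding points of each Minkowski summand gives a point $\beta\in\Pi$ with
$$\langle x,\beta\rangle+1=\sum_{F\in\mathcal F}\frac1{|E_\Phi\cap\delta F|}\sum_{e\in E_\Phi\cap\delta F}x(e)\qquad(x\in\mathcal O).$$
This function is nonnegative on $\mathcal O$ and vanishes exactly on $\Phi$. So $\Phi$ projects onto a face of $\mathcal R$, and it does so isomorphically because $\Phi\subseteq X$.

By Lemma 2.1, the relative interiors of these images partition $\partial\mathcal R$. They are therefore all the proper faces. In particular, the nonfrozen roots are distinct vertices of $\mathcal R$, so they define distinct facets of $\Pi$. ∎

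## 7. Products of Three Chains

*Proof of Theorem 1.5(2).* Suppose $\mathcal R$ has a central flag triangulation. Call two nonfrozen ideals *adjacent* if their roots span an edge of it.

Let $I\subsetneq J$ be ideals. The ideals obtained by adding to $I$ some connected components of $J\setminus I$, taken in the Hasse diagram, are the vertices of a face of $\mathcal O$. This face is a cube, defined by $x(e)=0$ for $e\notin\delta I\cup\delta J$. If none of its vertices is frozen, then it is a face of $\mathcal R$ by Theorem 1.2. In that case:

- **(a)** If $J\setminus I$ is connected, then $I$ and $J$ are adjacent.
- **(b)** If $J\setminus I$ has two components, then one diagonal of the square is an adjacent pair.

We also have:

- **(c)** If the sum of three distinct nonfrozen roots is a sum of two roots, then the three ideals are not pairwise adjacent.

Indeed, their centroid lies in $\frac23\mathcal R$, hence in the interior of $\mathcal R$. But if they were pairwise adjacent, they would span a simplex of the triangulation that avoids the origin, and such simplices lie in $\partial\mathcal R$.

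First let $P=[2]\times[3]\times[3]$. Record an ideal as a $2\times3$ array of stack heights in $\{0,1,2,3\}$, written row by row. The frozen ideals are the four constant arrays and
$$333|000,\qquad 330|330,\qquad 300|300.$$
Let $I^*$ be obtained by rotating the array of $I$ through $180^\circ$ and replacing each height $h$ by $3-h$. This involution comes from the self-duality of $P$ and preserves the frame. Consider the nonfrozen ideals
$$M=M^*=320|310,\quad A=310|310,\quad B=320|000,\quad D=310|000,\quad E=332|331.$$
Here $A^*=320|320$ and $D^*=333|320$. Comparing the multisets of heights in each position gives
$$\chi_A+\chi_B+\chi_E=\chi_D+\chi_{322|311}+\chi_{330|330},\tag{7.1}$$
$$\chi_D+\chi_M+\chi_{D^*}=\chi_A+\chi_{A^*}+\chi_{333|000}.\tag{7.2}$$
In each identity, the last ideal is frozen.

We display four differences by listing the levels they occupy in each position. Neighboring positions are connected when their lists meet.
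$$E\setminus A=\begin{pmatrix}\emptyset&23&12\\ \emptyset&23&1\end{pmatrix},\qquad
E\setminus B=\begin{pmatrix}\emptyset&3&12\\ 123&123&1\end{pmatrix},$$
$$D^*\setminus D=\begin{pmatrix}\emptyset&23&123\\ 123&12&\emptyset\end{pmatrix},\qquad
M\setminus D=\begin{pmatrix}\emptyset&2&\emptyset\\ 123&1&\emptyset\end{pmatrix}.$$
The first three are connected. The last has two components and gives the square with diagonals $\{A,B\}$ and $\{D,M\}$.

By (a), $E$ is adjacent to both $A$ and $B$. By (7.1) and (c), $A$ and $B$ are not adjacent. So $D$ and $M$ are adjacent by (b). The same argument with all ideals starred shows that $D^*$ and $M$ are adjacent. By (a), $D$ and $D^*$ are adjacent. This contradicts (7.2) and (c).

For a larger box, choose order-preserving surjections $[a]\to[2]$, $[b]\to[3]$ and $[c]\to[3]$, and pull all these ideals back along their product. The fibers are boxes, so the numbers of components are unchanged. The identities (7.1) and (7.2) persist, and a pulled-back ideal is frozen exactly when the original is. The same contradiction follows. ∎

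For these same posets, Theorem 1.3 gives a central flag triangulation once the coordinate frame is replaced by the rank frame. We have not characterized all frames that admit one.
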